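# Integrable discrete deformations of associative algebras: a classification for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konopelchenko showed that the Hirota–Miwa equation, the discrete Darboux system and other lattice equations govern discrete deformations of particular associative algebras. We determine which algebras of functions on irreducible curves in $(\mathbb C^*)^N$, $N\ge3$, have deformations of this kind. There is no restriction on degree, genus or singularities. Deformations that keep the stencils of the multiplication table have a two-parameter family of waves surviving to second order in exactly two cases: the curve has genus zero, or it has genus one and inversion acts on it as a translation by a half-period. In both cases generic waves extend to all orders. In the first, every such deformation comes from the Hirota–Miwa equation. In the second, the extensions are given by Pfaffians, and for a basic example the central system is equivalent to a single 14-point equation.

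## 1. Introduction

In Gerstenhaber's theory [1] an associative algebra is deformed through its structure constants. Konopelchenko [2] let these constants depend on the points of a lattice and represented the generators by shifts $T_j$. Associativity then becomes a set of nonlinear difference equations, the central system (CS). For the multiplication table

$$P_jP_k=A_{jk}P_j+A_{kj}P_k+C_{jk},\qquad j\ne k,\tag{1}$$

the CS is the discrete Darboux system. Special forms of (1) give the Menelaus lattice and the Hirota–Miwa equations of the KP and BKP hierarchies [2,3].

All these three-dimensional equations come from one kind of algebra, formed by rational functions of one variable. The same is true of the method of Date, Jimbo and Miwa [4], and of Doliwa's Desargues maps [5], which relate the Darboux system to the Hirota–Miwa equation. One may ask what happens for other curves. The known classifications [6,7] prescribe the form of the nonlinear equation and do not answer this question. The dispersionless theory gives conflicting hints. The universal Whitham hierarchy exists in every genus [8], but the curves found in the dispersionless limits of KP, Toda and Pfaff hierarchies are rational or elliptic [9,10].

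Our aim is to replace the examples of [2] by a classification. We take the algebra of an arbitrary irreducible curve in a torus and perturb its constant structure constants, in the spirit of the Zakharov–Schulman test [11]. A three-dimensional system with functions of two variables as initial data must have a surface of wave vectors. We prove that only two classes of algebras have such a surface at second order, and that both are then integrable to all orders. The first class contains (1). The second is elliptic and does not appear in [2]. To our knowledge this classification is new.

Several tools are borrowed. The description of deformations by subspaces follows the Grassmannian approach [12], whose relation to associative algebras was studied in [13]. The mechanism behind the elliptic case is Mumford's parity argument [14]. The resulting nonlinear equations are of the known Pfaffian type [15,16], and a 14-point equation related to the Miwa equation was found by King and Schief [17]. No novelty is claimed for these equations themselves.

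Section 2 contains the definitions and the main theorem. Section 3 describes deformations at infinity. Plane waves are found in section 4 and their second-order obstruction in section 5. Sections 6 and 7 treat the rational and elliptic classes, and section 8 gives the complete CS of one elliptic algebra.

## 2. Discrete deformations and multiplication tables

Let $\Lambda=\mathbb Z^N$, $N\ge3$, and let $P^n$, $n\in\Lambda$, be the monomials on the torus $\mathbb T=(\mathbb C^*)^N$. The value of $P^n$ at $w$ is written $w^n$. We consider

$$\mathcal A=\mathbb C[P_1^{\pm1},\dots,P_N^{\pm1}]/I,$$

where $I$ is the prime ideal of a curve $X\subset\mathbb T$. Elements of $I$ are called relations. Throughout we assume:

- **(H1)** no monomial $P^n$ with $n\neq0$ is constant on $X$;
- **(H2)** $wX\ne X$ for every $w\ne1$.

If (H1) fails, one independent variable is superfluous. If (H2) fails, the relations split into independent systems on the cosets of a proper sublattice.

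Let $R$ be a finite-dimensional local commutative $\mathbb C$-algebra with maximal ideal $\mathfrak m$, for example $\mathbb C[\epsilon]/\epsilon^s$. We write $V_R=V\otimes R$, and $\equiv$ means congruence modulo $\mathfrak m$. Two standard facts will be used repeatedly.

- A family in a free $R$-module spans it, or is a basis, if this is true modulo $\mathfrak m$.
- For a map $u$ of free $R$-modules, every element of the kernel of its reduction lifts to $\ker u$ if and only if $\operatorname{coker}u$ is free. Both conditions mean that $\operatorname{Tor}_1^R(\operatorname{coker}u,\mathbb C)=0$.

A *deformation* of $\mathcal A$ is a map $\Psi:\Lambda\to\mathcal A_R$ with $\Psi(n)\equiv P^n$. It is *equivalent* to $\chi(n)U\Psi(n)$, where $\chi(n)\equiv1$ is a scalar gauge factor and $U\equiv1$ is an $R$-linear automorphism.

Fix a monomial basis $\{P^b\}$ of $\mathcal A$. For each $n$ the $\Psi(n+b)$ form a basis of $\mathcal A_R$, so

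$$\Psi(n+e_j+b)=\sum_{b'}C_{jb}^{b'}(n)\Psi(n+b').$$

The matrices $C_j$ determine $\Psi$ up to $U$ and obey the CS of [2],

$$C_jT_jC_k=C_kT_kC_j .\tag{2}$$

As it stands, (2) is solved by an arbitrary $\Psi$. It becomes a real equation when the form of the table is fixed, as in (1). We now state this requirement intrinsically. A relation $\sum c_nP^n$ *lifts within* a set $\Delta\subset\Lambda$ if $\sum\tilde c_n\Psi(n)=0$ for some finitely supported $\tilde c\equiv c$ vanishing outside $\Delta$.

**Definition.** A deformation is *tame* if, for every primitive $v\in\Lambda^*$ and every $d$, each relation supported in the half-space $v(n)\ge d$ lifts within this half-space.

For primitive $v$ let $\mathcal A_v$ be the span in $\mathcal A$ of the $P^n$ with $v(n)\ge0$, and let $t_v$ be a monomial on whose exponent $v$ equals 1. We have $\mathcal A_v\neq\mathcal A$ exactly when $v$ is a positive multiple of $n\mapsto\operatorname{ord}_qP^n$ for a place $q$ of $X$ at infinity. Let $\mathcal V$ be the finite set of these $v$. The curves $\operatorname{Spec}\mathcal A_v$, $v\in\mathcal V$, glue along $X$ to a complete integral curve $\bar X$. It is the closure of $X$ in the toric variety with rays $\mathcal V$. By the *genus* we mean

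$$g=\dim H^1(\bar X,\mathcal O).$$

A *table* is a finite set of relations $f_i$ with finite stencils $\Delta_i\supset\operatorname{supp}f_i$, such that for each $v\in\mathcal V$ the polynomials $t_v^{-\min v(\Delta_i)}f_i$ generate the ideal of relations supported in $v\ge0$. In other words, the $f_i$ are equations of $\bar X$. A deformation *preserves* the table if every $P^nf_i$ lifts within $n+\Delta_i$.

For instance, (1) with unit squares as stencils is a table for the generic curve $P_j=c_j+a_j/(\lambda-\lambda_j)$, and here $g=0$. Proposition 2 below shows that tame deformations are exactly those preserving some table.

A deformation over $\mathbb C[\epsilon]/\epsilon^2$ is a *plane wave* with vector $w\in\mathbb T$ if

$$C_j(n)=C_j^0+\epsilon\,w^nC_j'$$

with constant matrices $C_j^0$, $C'_j$. It is *trivial* if it is equivalent to $\Psi(n)=P^n$.

We call $X$ *symmetric* if $X=cX^{-1}$ for some $c\in\mathbb T$. Rescaling the $P_j$, we then take $c=1$. The involution $\sigma(x)=x^{-1}$ extends to $\bar X$. If $g=1$, then $\bar X$ is a smooth, nodal or cuspidal cubic, and its smooth locus is a group. In this case $\sigma$ is either a reflection $u\mapsto u_0-u$ or a translation by a half-period, that is, by an element of order two.

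Let $S$ be the closure of $\{y/x:x,y\in X\}$. It is a surface (section 4). The word *exceptional* will refer to an algebraic subset of $\mathbb T$ of dimension at most one.

**Theorem.** *The following conditions are equivalent.*

*(a) The vectors of the nontrivial plane waves that extend to tame deformations modulo $\epsilon^3$ do not lie in an exceptional set.*

*(b) Either $g=0$, or $g=1$, $X$ is symmetric and $\sigma$ is a translation by a half-period.*

*(c) There is an exceptional set $E$ such that every $w\in S\setminus E$ carries a nontrivial tame plane wave, and every finite sum of tame plane waves with vectors in $S\setminus E$ extends to a tame deformation to all orders in $\epsilon$.*

As an example, intersect a generic plane in $(\mathbb C^*)^3$ with a generic surface of degree $d$. Then $g=(d-1)(d-2)/2$. The set $\mathcal V$ is not centrally symmetric, so $X$ is not symmetric. Hence (a) holds only for $d\le2$. A special cubic that does satisfy (b) is studied in section 8.

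The genus here belongs to the undeformed algebra. The theta-function solutions in [3] have arbitrary genus, but they are nonconstant deformations of a rational algebra.

## 3. Tame deformations at infinity

For $v\in\mathcal V$ let $H_v$ be the completion of $\mathcal A$ with respect to the filtration $t_v^d\mathcal A_v$. Let $H_v^d$ be the closure of $t_v^d\mathcal A_v$. Put $H=\bigoplus H_v$ and $H_+=\bigoplus H_v^0$, and embed $\mathcal A$ diagonally in $H$. Then $P^nH_+=\bigoplus H_v^{v(n)}$.

Let $D_v$ be the divisor $t_v=0$ on $\operatorname{Spec}\mathcal A_v$. For $D=\sum d_vD_v$ put $H(D)=\bigoplus H_v^{-d_v}$. Since $X$ is affine,

$$\mathcal A\cap H(D)=H^0(\bar X,\mathcal O(D)),\qquad H/(\mathcal A+H(D))=H^1(\bar X,\mathcal O(D)).\tag{3}$$

An *embedding* is an $R$-linear map $\varphi:\mathcal A_R\to H_R$ congruent to the inclusion. Its image $W$ is a direct summand. If $H^1(\mathcal O(D))=0$, then $W$ maps onto $H_R/H(D)_R$. In that case

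$$W\cap H(D)_R\ \text{ is a free direct summand with reduction } H^0(\mathcal O(D)).\tag{4}$$

We say that $\varphi$ is *adapted* to $\Psi$ if $\varphi\Psi(n)\in P^nH_{+,R}$ for all $n$.

**Proposition 1.** *(i) If $\varphi$ is adapted to $\Psi$, then $\Psi$ is tame and $W\cap P^nH_{+,R}=R\,\varphi\Psi(n)$. Thus $W$ determines $\Psi$ up to equivalence.*

*(ii) Let $\Psi$ be tame and let $\Psi'$ be its reduction to a quotient $R'$ of $R$. Every embedding $\varphi'$ adapted to $\Psi'$ lifts to one adapted to $\Psi$. In particular, taking $R'=\mathbb C$, adapted embeddings exist.*

Proof. Let $F_v^d$ be the $R$-span of the $\Psi(n)$ with $v(n)\ge d$. Tameness means that all the modules $\mathcal A_R/F_v^d$ are free. For $v\notin\mathcal V$ they vanish, so let $v\in\mathcal V$.

(i) The map $\mathcal A_R\to H_{v,R}/H^d_{v,R}$ induced by $\varphi$ is onto. Its kernel is a direct summand with reduction $t_v^d\mathcal A_v$. It contains $F_v^d$ and therefore equals it. This proves tameness.

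Now let $z\in W\cap P^nH_{+,R}$ lie in $\mathfrak m^sH_R$. Both submodules are direct summands, so modulo $\mathfrak m^{s+1}$ the element $z$ lies in $(\mathcal A\cap P^nH_+)\otimes\mathfrak m^s/\mathfrak m^{s+1}$. By (3), $\mathcal A\cap P^nH_+=\mathbb CP^n$. Subtract a multiple of $\varphi\Psi(n)$ and use induction on $s$.

(ii) The module $F_v^d/F_v^{d+1}$ is free, with reduction $t_v^d\mathcal A_v/t_v^{d+1}\mathcal A_v$. It has a finite basis $\Psi(n)$, $n\in B_d$, with $v=d$ on $B_d$. Each $z\in\mathcal A_R$ therefore has a unique expansion

$$z=\sum_{d\ge d_0}\sum_{n\in B_d}c_n\Psi(n)$$

with respect to the filtration $F_v^d$. For $n\in B_d$ choose $h_n\in H^d_{v,R}$ lifting $\varphi'_v\Psi'(n)$, and put $\varphi_v(z)=\sum c_nh_n$. This map sends $F^d_v$ into $H^d_{v,R}$. It reduces to $\varphi_v'$ because $\varphi'_v$ also respects the filtrations. $\square$

**Proposition 2.** *A deformation is tame if and only if it preserves some table.*

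Proof. Suppose a table is preserved, and let $v\in\mathcal V$. A relation supported in $v\ge d$ is a linear combination of translates $P^nf_i$ whose stencils lie in this half-space. Hence it lifts there.

Conversely, let $\Psi$ be tame, with an adapted embedding $\varphi$. For a finite set $\Delta$ put $D=-\sum\min v(\Delta)D_v$. Suppose that

$$\text{the monomials of }\Delta\text{ span }H^0(\mathcal O(D)),\qquad H^1(\mathcal O(D))=0.\tag{5}$$

By (4), the $\varphi\Psi(m)$ with $m\in n+\Delta$ span the direct summand $W\cap H(D-\operatorname{div}P^n)_R$. So all relations supported in $n+\Delta$ lift within it.

Take a projective toric variety whose fan contains the rays $\mathcal V$, and let $\Delta$ be a large multiple of an ample polytope. By Serre's theorems, (5) holds and the relations supported in $\Delta$ form a table. $\square$

## 4. Plane waves

On the smooth locus of $X$ define the Gauss map

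$$\gamma=[d\log P_1:\dots:d\log P_N].$$

Its image spans $\mathbb P^{N-1}$. Indeed, a linear relation among the forms $d\log P_j$ would hold for their residues at infinity, and the residue vectors span $\mathbb C^N$ by (H1).

In logarithmic coordinates, the differentials of the maps $(x,y)\mapsto y/x$ and $(x,y)\mapsto xy$ have image spanned by $\gamma(x)$ and $\gamma(y)$. Both maps thus have rank two at generic points of $X\times X$, and $S$ is a surface. Let $\delta$ be the degree of $X\times X\to S$.

To find $\delta$ we use the converse of Abel's theorem, which goes back to Lie's work on translation surfaces (see [18]). It concerns germs of plane curves meeting a line transversally at distinct points, each carrying a nonzero holomorphic 1-form. If the sum of these forms at the intersection points with a variable nearby line vanishes, then the germs lie on an algebraic curve and the forms are restrictions of one rational form on it.

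**Proposition 3.** *If $X$ is not symmetric, then $\delta=1$. If $X$ is symmetric, then $\delta=2$, and the generic fibre is $\{(x,y),(\sigma y,\sigma x)\}$.*

Proof. Let $(x,y)\mapsto(x',y')$ be a local biholomorphism of $X\times X$, different from the identity, with $y/x=y'/x'$. We show that $X$ is symmetric and $(x',y')=(\sigma y,\sigma x)$.

Suppose $x'$ depends on $x$ alone. Then so does $y'/y=x'/x$. If this function were nonconstant, $(y,y')$ would be local coordinates in which $y'/y$ has rank one, which is impossible. So it is constant, and (H2) gives $(x',y')=(x,y)$. This was excluded.

Suppose $x'$ depends on $y$ alone. The same argument applied to $xy'=x'y$ shows that this product is a constant $c$. Then $X=cX^{-1}$ and $(x',y')=(c/y,c/x)$, as claimed. The cases where $y'$ depends on one variable follow by exchanging $x$ with $y$ and $x'$ with $y'$.

In the remaining case compose $\gamma$ with a linear projection to $\mathbb P^2$, and call the result $\gamma_0$. Its image is an irreducible curve $\Gamma$ which is not a line. The points $\gamma_0(x),\gamma_0(y),\gamma_0(x'),\gamma_0(y')$ are generically distinct. They lie on one line, the projection of the tangent plane to $S$. This line runs over an open set of the dual plane.

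For $\alpha=d\log P_1$ we have

$$-\alpha(x)+\alpha(y)+\alpha(x')-\alpha(y')=0.$$

By the converse of Abel's theorem, some rational form on $\Gamma$ pulls back to $-\alpha$ near $x$ and to $\alpha$ near $y$. Since $X$ is irreducible, $\alpha=0$, contrary to (H1). $\square$

A first-order deformation $\Psi(n)=P^n+\epsilon\psi(n)$ is determined, up to $U$, by the linear map

$$\theta:I\to\mathcal A,\qquad\theta\Big(\sum c_nP^n\Big)=\sum c_n\psi(n).$$

Every linear map $I\to\mathcal A$ occurs. Tameness means that $\theta$ sends relations supported in $v\ge d$ into $t_v^d\mathcal A_v$. For a Laurent polynomial $h$ let $h^w\in\mathcal A$ be the function $x\mapsto h(wx)$. The deformation is a plane wave with vector $w$ exactly when

$$\theta(hf)=h^w\theta(f)\qquad\text{for all }f\in I\text{ and all }h.\tag{6}$$

**Proposition 4.** *For $w$ outside an exceptional set, the tame plane waves are*

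$$\theta(f)=Kf^w,\qquad K\in H^0(\bar X,\mathcal O(Z_w)),\qquad Z_w=\{x\in X:wx\in X\}.\tag{7}$$

*Such a wave is trivial if and only if $K$ is constant. Nontrivial waves exist if and only if $w\in S$ and $g<\delta$.*

Proof. Let $w\ne1$. By (H2), $h^w\neq0$ for some $h\in I$. From $h^w\theta(f)=\theta(hf)=f^w\theta(h)$ we get $\theta(f)=Kf^w$ with a rational function $K$.

The $f^w$, for $f\in I$ supported in $v\ge0$, form the ideal of $\bar X\cap w^{-1}\bar X$ in $\mathcal A_v$. So $K$ defines a tame wave exactly when its product with the ideal sheaf of this intersection is regular on $\bar X$.

The intersection has a point at infinity only for $w$ in finitely many cosets of one-parameter subgroups. It contains a singular point of either curve, or a point of tangency, only if $w=y/x$ with $x$ or $y$ singular or with $\gamma(x)=\gamma(y)$. These $w$ are exceptional. For the others the intersection is the reduced divisor $Z_w$, which proves (7).

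For $w\notin S$ the divisor $Z_w$ is empty. For generic $w\in S$, Proposition 3 shows that it is a generic point if $\delta=1$ and a generic pair of points if $\delta=2$. Generic points impose independent conditions on the sections of the dualizing sheaf. By Riemann–Roch,

$$h^0(\mathcal O(Z_w))=\max(\delta+1-g,\,1).$$

A constant $K$ comes from the gauge factor $1+\epsilon Kw^n$. Conversely, let the wave be trivial, so that $\theta(\sum c_nP^n)=\sum c_n\chi(n)P^n$ for some function $\chi$. Put $\chi_m(n)=\chi(n+m)-w^m\chi(n)$. By (6), multiplying the coefficients of a relation by $\chi_m$ gives a relation. So $\chi_m$ is constant on the support of every relation of minimal support.

These minimal relations span $I$ and are permuted by translations. The differences of their exponents generate $\Lambda$ by (H2). Hence every $\chi_m$ is constant, so $\chi(n)=aw^n+b$ and $K=a$. $\square$

Thus the nontrivial waves are exceptional already at first order, unless $g=0$, or $g=1$ and $X$ is symmetric.

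## 5. Obstruction at second order

Let $g=1$ and let $X$ be symmetric. The only possible singular point of $\bar X$ is fixed by $\sigma$, while $\sigma D_v=D_{-v}$. So $\bar X$ is smooth at infinity. Let $\eta$ be the invariant differential, which generates the dualizing sheaf. Let $\operatorname{Res}_\infty$ be the sum of the residues at infinity. We have $\operatorname{Res}_\infty(h\eta)=0$ for $h\in\mathcal A$ and for $h\in H_+$.

For generic $w\in S$ write $Z_w=x_1+x_2$ and $y_i=wx_i$. These four points are distinct, and

$$\sigma x_1=y_2,\qquad\sigma x_2=y_1.$$

Take a wave (7). The form $K\eta$ has residues $r_1=r$ and $r_2=-r$ at $x_1$ and $x_2$, and $r\ne0$ if the wave is nontrivial. Choose functions $\kappa_i$ regular on $X\setminus\{x_i\}$ such that $\kappa_i\eta$ has a simple pole with residue 1 at $x_i$. Put

$$\beta(f)=\sum_ir_if(y_i)\kappa_i,\qquad\psi(n)=w^nKP^n-\beta(P^n).\tag{8}$$

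The poles cancel, so $\psi(n)\in\mathcal A$, and $\psi$ represents the wave. The embedding $1+\epsilon\beta$ is adapted to it, since it sends $\Psi(n)$ to $P^n(1+\epsilon w^nK)$. For $f,h\in\mathcal A$ the residue theorem gives

$$\operatorname{Res}_\infty\big(\beta(f)h\eta\big)=-\sum_ir_if(y_i)h(x_i).\tag{9}$$

**Proposition 5.** *If $\sigma$ is a reflection, then for $w$ outside an exceptional set no nontrivial plane wave extends to a tame deformation modulo $\epsilon^3$.*

Proof. Let $P^n+\epsilon\psi(n)+\epsilon^2\psi_2(n)$ be tame. By Proposition 1 it has an adapted embedding $1+\epsilon\beta+\epsilon^2\beta_2$. Therefore

$$\psi_2(n)+\beta\psi(n)+\beta_2P^n\in P^nH_+ .$$

Multiply by $P^{-n}\eta$ and apply $\operatorname{Res}_\infty$. By (8) and (9),

$$r\big(K(y_1)-K(y_2)\big)w^{2n}=\sum_{i,j}r_ir_j\kappa_j(y_i)\,y_j^nx_i^{-n}+\operatorname{Res}_\infty\big(\beta_2(P^n)P^{-n}\eta\big).$$

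The right side is the value on $P^n\otimes P^{-n}$ of a linear functional on $\mathcal A\otimes\mathcal A$. If $\sum h_nP^n$ vanishes on $S$, then $\sum h_nP^n\otimes P^{-n}=0$. Consequently

$$K(y_1)=K(y_2)\quad\text{or}\quad w^2\in S.\tag{10}$$

The first alternative gives the linear equivalence $y_1+y_2\sim x_1+x_2$. In the group of the cubic, $x_2=u_0-y_1$ and $y_2=u_0-x_1$. So $2(y_1-x_1)=0$, which fails for generic $w$.

Suppose the second alternative holds for generic $w\in S$. Then squaring maps $S$ onto itself and preserves its logarithmic tangent planes at generic points. The tangent plane at $y/x$ is spanned by $\gamma(x)$ and $\gamma(y)$, and a line meets $\gamma(X)$ in finitely many points. So, on a dense open subset of $S$, each plane is tangent at only finitely many points. For very general $w\in S$ the sequence $w,w^2,w^4,\dots$ would then take finitely many values. Thus $w$ would be a torsion point, which is absurd. $\square$

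Propositions 3–5 prove that (a) implies (b). Clearly (c) implies (a). The next two sections show that (b) implies (c).

## 6. Rational algebras and the Hirota–Miwa equation

Let $g=0$. Then $\bar X=\mathbb P^1$. Let $q_0,\dots,q_L$ be its points at infinity, with local coordinates $z_i$. For $k\in\mathbb Z^{L+1}$ put $H_k=\bigoplus z_i^{k_i}\mathbb C[[z_i]]$. The map $n\mapsto k(n)=(\operatorname{ord}_{q_i}P^n)_i$ embeds $\Lambda$ in the root lattice $\sum k_i=0$, and $P^nH_+=H_{k(n)}$. On the root lattice let $T_i$ be the shift by $e_0-e_i$. Subscripts on $\tau$ denote these shifts.

**Proposition 6.** *If $g=0$, every tame first-order deformation extends to all orders. Every tame deformation is, up to gauge, the restriction to $\Lambda$ of a function on the root lattice satisfying*

$$T_iT_j\Psi=-\frac{\tau_i\tau_j}{\tau\tau_{ij}}\,(T_i\Psi-T_j\Psi),\qquad i<j,$$

*where $\tau$ solves the Hirota–Miwa equations*

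$$\tau_i\tau_{jl}-\tau_j\tau_{il}+\tau_l\tau_{ij}=0,\qquad i<j<l.\tag{11}$$

Proof. Let $W$ be the image of any embedding. If $\sum k_i=0$, then $\mathcal A+H_k=H$ and $\mathcal A\cap H_k$ is a line. As in (4), $W\cap H_{k,R}$ is free of rank one. So every embedding is adapted to some deformation. In particular, an adapted first-order embedding $1+\epsilon\beta$ can be used unchanged to all orders. By Proposition 1 this proves the first assertion.

Now let $\varphi$ be adapted to a given tame deformation. Let $\Psi(k)$ be the generator of $W\cap H_{k,R}$ whose coefficient of $z_0^{k_0}$ is 1. By Proposition 1(i), it extends the given deformation up to invertible scalar factors.

The leading terms of $T_i\Psi$ and $T_j\Psi$ at $q_0$ cancel. Their difference therefore lies in $W\cap H_{k+2e_0-e_i-e_j,R}$, and it is nonzero modulo $\mathfrak m$. Hence

$$T_iT_j\Psi=A_{ij}(T_i\Psi-T_j\Psi)$$

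with invertible $A_{ij}$. The $T_i\Psi$ are independent, as their orders at the $q_i$ show. Comparing the three expressions for $T_iT_jT_l\Psi$ gives

$$\frac{T_lA_{ij}}{A_{ij}}=\frac{T_jA_{il}}{A_{il}}=\frac{T_iA_{jl}}{A_{jl}},\qquad \frac1{A_{il}}=\frac1{A_{ij}}+\frac1{A_{jl}}.$$

This is the CS in the KP gauge [2, sections 11 and 12]. The first equations give $A_{ij}=-\tau_i\tau_j/(\tau\tau_{ij})$ for some $\tau$, and the last becomes (11). $\square$

Since $g<\delta$, Propositions 4 and 6 give (c) for $g=0$. The extended $\Psi$ is a Desargues map in the sense of [5]. So no choice of rational generators and no table can lead outside the Hirota–Miwa hierarchy. The Darboux system and its BKP reduction in [2] belong to this class.

## 7. Elliptic algebras and Pfaffian deformations

Let $g=1$ and let $\sigma$ be a translation by a half-period. Then $\sigma^*\eta=\eta$, and the points at infinity form pairs $q_j,\sigma q_j$, $j=1,\dots,L$. Choose a formal coordinate $z_j$ at $q_j$ with $dz_j=\eta$, and use $\bar z_j=\sigma^*z_j$ at $\sigma q_j$. The form

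$$\langle f,h\rangle=\operatorname{Res}_\infty(f\cdot\sigma^*h\cdot\eta)$$

on $H$ is symmetric, and $\mathcal A$ is isotropic. The only nonzero products of monomials are $\langle z_j^m,\bar z_j^{-m-1}\rangle=1$.

For $k\in\mathbb Z^L$ put

$$H_k=\bigoplus_j\Big(z_j^{k_j}\mathbb C[[z_j]]\oplus\bar z_j^{-k_j}\mathbb C[[\bar z_j]]\Big).$$

Call $k$ even or odd according to the parity of $\sum k_j$. All the divisors $q_j-\sigma q_j$ have the same class, of order two. Hence $\mathcal A\oplus H_k=H$ for odd $k$, and $\mathcal A\cap H_k$ is a line for even $k$. Moreover $P^nH_+=H_{k(n)}$, where $k(n)=(\operatorname{ord}_{q_j}P^n)_j$ is even.

Label the pair $\{z_j^m,\bar z_j^{-m-1}\}$ by $a=(j,m)$, and order the labels lexicographically. Each $H_k$ contains exactly one member of each pair. Fix an odd point $o$. Let $\xi_a^*$ be the member in $H_o$, and let $\xi_a$ be the other. Then $H_k$ contains $\xi_a$ exactly for $a$ in

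$$M(k)=\{(j,m):\min(o_j,k_j)\le m<\max(o_j,k_j)\}.$$

This set has an even number of elements exactly when $k$ is odd.

The image $W$ of any embedding is complementary to $H_{o,R}$. So it has a unique basis of the form

$$\Phi_a=\xi_a+\sum_bG_{ab}\xi_b^*,$$

and $\langle\Phi_a,\Phi_b\rangle=G_{ab}+G_{ba}$. Thus $W$ is isotropic exactly when $G$ is skew-symmetric. Let $G^0$ be the skew-symmetric matrix of $\mathcal A$. Every matrix $G\equiv G^0$ defines an embedding. By the description of $H_k$, the intersection $W\cap H_{k,R}$ is the kernel of the principal submatrix $G_{M(k)}$.

For skew-symmetric $G$ define

$$\tau(k)=\operatorname{Pf}G_{M(k)}\ \ (k\text{ odd}),\qquad \Psi(k)=\sum_s(-1)^{s-1}\operatorname{Pf}G_{M(k)\setminus a_s}\,\Phi_{a_s}\ \ (k\text{ even}),\tag{12}$$

where $M(k)=\{a_1<a_2<\dots\}$. Below, a subscript $j$ on $\tau$ or $\Psi$ denotes the shift by $s_je_j$, for an arbitrary fixed choice of signs $s_j=\pm1$.

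**Proposition 7.** *For every skew-symmetric $G\equiv G^0$, the values $\tau(k)$ are invertible, and $\Psi(k(n))$ is, up to nonzero complex factors, a tame deformation of $\mathcal A$. For $i<j<l<m$,*

$$\tau_{ijl}\Psi=\tau_i\Psi_{jl}-\tau_j\Psi_{il}+\tau_l\Psi_{ij}\qquad\text{at even }k,\tag{13}$$

$$\tau\tau_{ijlm}-\tau_{ij}\tau_{lm}+\tau_{il}\tau_{jm}-\tau_{im}\tau_{jl}=0\qquad\text{at odd }k.\tag{14}$$

*Every finite sum of tame plane waves with generic vectors in $S$ extends to all orders within this family.*

Proof. For odd $k$ the matrix $G^0_{M(k)}$ has no kernel, so $\tau(k)$ is invertible. For even $k$ the matrix $G_{M(k)}$ is skew-symmetric of odd size. Its vector of signed Pfaffian minors lies in its kernel, so $\Psi(k)\in W\cap H_{k,R}$. This vector is nonzero modulo $\mathfrak m$, because $G^0_{M(k)}$ has corank one. So $\Psi(k(n))$ is congruent to a nonzero multiple of $P^n$, and Proposition 1(i) applies.

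Next we use the identity of Dress and Wenzel [19]. If $J_1,J_2$ are index sets of odd size with symmetric difference $\{a_1<\dots<a_t\}$, then

$$\sum_{s=1}^t(-1)^s\operatorname{Pf}G_{J_1\triangle\{a_s\}}\operatorname{Pf}G_{J_2\triangle\{a_s\}}=0.$$

The choice $J_1=M(k+s_ie_i)$, $J_2=M(k+s_je_j+s_le_l+s_me_m)$ gives (14). For (13), add a last index $\infty$ with $G_{a\infty}=\Phi_a$, so that $\Psi(k)=\operatorname{Pf}G_{M(k)\cup\infty}$. Then take $J_1=M(k)$ and $J_2=M(k+s_ie_i+s_je_j+s_le_l)\cup\{\infty\}$.

Finally, for the wave (8), formula (9) gives

$$\langle\beta f,h\rangle=-r\big(f(y_1)h(y_2)-f(y_2)h(y_1)\big).$$

This is skew-symmetric in $f$ and $h$, and the same holds for a sum of waves. So the image of $1+\epsilon\beta$ is isotropic modulo $\epsilon^2$, and it has a skew-symmetric matrix $G^0+\epsilon G^1$. Substitute this matrix into (12) without truncation. By Proposition 1(i), the result is equivalent modulo $\epsilon^2$ to the given sum. $\square$

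Here $g=1<\delta=2$, so nontrivial waves exist by Proposition 4. This completes the proof of the Theorem.

Identities (13) and (14) are polynomial in the entries of $G$, so they hold for an arbitrary complex skew-symmetric matrix as well. Equation (13) has the form of the Miwa equation, with vector values on one sublattice and scalar values on the other.

For a general elliptic algebra we do not claim that (12) exhausts the tame deformations, since waves with exceptional vectors were not examined. For the following algebra all tame deformations can be described.

## 8. The cubic through a Menelaus configuration and the 14-point equation

Realize $\Lambda$ as the even sublattice of $\mathbb Z^3$, with generators $P_1,P_2,P_3$ of exponents $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. Consider the relations

$$f=a_0+a_1P_1+a_2P_2+a_3P_3,\qquad\bar f=a_0+a_1P_1^{-1}+a_2P_2^{-1}+a_3P_3^{-1},\tag{15}$$

where $a_i\neq0$ and $a_0\pm a_1\pm a_2\pm a_3\ne0$. Each unit cube of $\mathbb Z^3$ has four even vertices, and they support a translate of $f$ or of $\bar f$.

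In homogeneous coordinates, (15) is the cubic $\sum_ia_i\prod_{j\ne i}P_j=0$ in the plane $\sum a_iP_i=0$. It meets the four lines $P_i=0$ only at their six points of intersection, which form a Menelaus configuration. At these points it is smooth and transversal to the lines, and the orders of $P^n$ are $\pm n_1,\pm n_2,\pm n_3$.

A singular point in $\mathbb T$, or a fixed point of $\sigma$, would have all $P_i=\pm1$, which is excluded. So $\bar X$ is this smooth cubic and $\sigma$ is a translation by a half-period. The orders at infinity give (H1). Condition (H2) holds because only $w=1$ preserves the plane. In the notation of section 7, $L=3$ and $k(n)=n$.

On each boundary divisor, $f$ and $\bar f$ reduce to two binomials meeting transversally in one point. They therefore form a table.

Let $\tau^0,\Psi^0$ be given by (12) with $G=G^0$. We normalize deformations by $\Psi(n)\equiv\Psi^0(n)$. Equation (13) gives one relation for each unit cube, independent up to sign of the even base vertex. In it, each $\Psi(n)$ is multiplied by $\pm\tau$ at the opposite vertex of the cube.

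**Proposition 8.** *Up to equivalence, the tame deformations of the algebra (15) are exactly those defined by the table (13), where $\tau\equiv\tau^0$ satisfies, at every even $n$,*

$$\sum_{s_1,s_2,s_3=\pm1}s_1s_2s_3\,\frac{\tau(n+s_1e_1+s_2e_2+s_3e_3)}{\tau(n+s_1e_1)\,\tau(n+s_2e_2)\,\tau(n+s_3e_3)}=0.\tag{16}$$

Proof. Multiply each of the eight relations (13) at $n$ by $s_1s_2s_3/(\tau_1\tau_2\tau_3)$ and add. Each term on the right, apart from the factor $s_1s_2s_3$, is independent of one of the signs. So these terms cancel. What remains is $\Psi(n)$ times the left side of (16).

Suppose (16) holds. Let $M$ be the $R$-module with generators $\Psi(n)$ and relations (13). Its reduction is $\mathcal A$. Since $f$ and $\bar f$ are coprime, the dependences among the undeformed relations are spanned by translates of $\bar f\cdot f-f\cdot\bar f=0$. Up to a factor, this is the only dependence among the eight cubes around an even vertex. The sum above lifts it, so $M$ is free. We obtain a deformation preserving the table, which is tame by Proposition 2.

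Conversely, let $\Psi$ be tame, with an adapted embedding. The even vertices of a cube satisfy (5), with $\deg D=3$. So each cube carries a relation $\sum\alpha_n\Psi(n)=0$ lifting the undeformed relation (13). Put $a(n)=\log(\alpha_n/\alpha_n^0)\in\mathfrak m$.

To the edge from an even $n$ to $n+e_j$ assign the number $y\in\mathfrak m$ equal to the logarithm of the ratio of the leading coefficients of $\Psi(n)$ and $\Psi^0(n)$ at $q_j$. For the edge from $n$ to $n-e_j$ use $\sigma q_j$ instead.

Take the leading terms of the relation at $q_j$ and $\sigma q_j$. They show that

$$a(n)+y(\text{the }j\text{-edge of the cube at }n)\tag{17}$$

has one value $u_j^+$ at both even vertices of the lower $j$-face, and one value $u_j^-$ at both even vertices of the upper $j$-face.

For a square in the directions $i,j$, let $\rho_{ij}$ be the sum of $y$ over its $i$-edges minus the sum over its $j$-edges. By (17), on both $ij$-faces of a cube,

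$$\rho_{ij}=(u_i^++u_i^-)-(u_j^++u_j^-).$$

So $\rho_{ij}$ depends only on the two layers $(i,m)$ and $(j,m')$ crossed by the square, and $\rho_{12}+\rho_{23}+\rho_{31}=0$. It follows that $\rho_{ij}=\mu_i(m)-\mu_j(m')$ for some functions $\mu_j$.

Compose the embedding with the rescaling $z_j^m\mapsto e^{-\mu_j(m)}z_j^m$, leaving the $\bar z_j^m$ fixed. It stays adapted, and now all $\rho_{ij}=0$. Thus $y$, with edges oriented from even to odd vertices, has zero circulation around every square. Hence $y(n,p)=b(p)-b(n)$ for some $b:\mathbb Z^3\to\mathfrak m$.

After the gauge transformation $\Psi(n)\mapsto e^{b(n)}\Psi(n)$ we have $y(n,p)=b(p)$. For two even vertices $n,n'$ of a $j$-face, the $j$-edge at $n$ ends at the vertex opposite to $n'$. So (17) says that $a(n)-b(\text{vertex opposite to }n)$ is the same at all four even vertices. The relation is therefore (13) with $\tau=\tau^0e^{b}$, and the first paragraph of the proof gives (16). $\square$

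Thus the CS of the elliptic algebra (15) is, up to gauge, the single equation (16) on 14 points of the face-centred cubic lattice (compare [17]). It plays the same role for this algebra as the Hirota–Miwa equation does for the rational algebras of [2].
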